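\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mN}{\mathbb{N}}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lemma}[theor]{Lemma}

\title{The Adams-Riemann-Roch theorem via the absolute Frobenius morphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deduce the Adams-Riemann-Roch theorem for $\psi^p$ in characteristic $p$ from the fact that the absolute Frobenius commutes with every morphism. This simplifies the proof of Pink and R\"ossler and applies to any projective morphism, smooth or not, between regular quasi-projective schemes over a perfect field.
\end{abstract}

\section{Introduction}
\label{intro}

Let $\kappa$ be a perfect field of characteristic $p>0$. By a \emph{smooth variety} we mean a quasi-projective $\kappa$-scheme that is regular or, equivalently, smooth over $\kappa$. This article is about the following case of the Adams-Riemann-Roch theorem.

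\begin{theor}
\label{main}
Let $f:X\to Y$ be a projective $\kappa$-morphism of smooth varieties. For every $E\in K_0(X)$ we have
\begin{equation}
\label{arr}
\psi^p(f_*E)=f_*\bigl(\theta^p(L_f)^{-1}\cdot\psi^p(E)\bigr)
\qquad\text{in } K_0(Y)[\tfrac1p].
\end{equation}
\end{theor}

We first recall the notation, together with the facts from $K$-theory that we take for granted (see \cite{Manin} or \cite{FL}).

We write $K_0(Z)$ for the Grothendieck ring of vector bundles on a scheme $Z$, and use the same letter for a bundle and its class. On a smooth variety, $K_0$ agrees with the Grothendieck group of coherent sheaves. A proper morphism of schemes $g$ between smooth varieties therefore induces a map $g_*=\sum_j(-1)^jR^jg_*$ on $K_0$. These maps are compatible with composition and satisfy the \emph{projection formula} $g_*(g^*y\cdot x)=y\cdot g_*x$.

Let $V$ be a vector bundle of rank $n$ on a quasi-compact scheme $Z$. Its flag bundle $\pi:Z'\to Z$ is smooth and projective, and $\pi^*V$ has a filtration whose quotients are line bundles $L_1,\dots,L_n$. The \emph{splitting principle} says that $\pi^*:K_0(Z)\to K_0(Z')$ is injective (see \cite[\S8, Th.~2.1]{Quillen} for this generality). The Adams operation $\psi^p$ and the Bott class $\theta^p$ commute with pullback and are determined by
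$$
\pi^*\psi^p(V)=\sum_{j=1}^n L_j^p,\qquad
\pi^*\theta^p(V)=\prod_{j=1}^n\bigl(1+L_j+\dots+L_j^{p-1}\bigr).
$$
The first is additive and the second multiplicative in short exact sequences. Pullback by the absolute Frobenius morphism $F=F_Z:Z\to Z$ raises line bundles to the $p$-th power, so the first formula gives $\psi^p=F^*$.

On a smooth variety $\theta^p(V)$ becomes a unit once $p$ is inverted (see Lemma~\ref{unit}), so $\theta^p$ extends multiplicatively to differences of bundles. Finally,
$$L_f=\Omega_X-f^*\Omega_Y\in K_0(X)$$
is the class of the cotangent complex, where $\Omega_Z:=\Omega_{Z/\kappa}$. When $f$ is smooth, the exact sequence $0\to f^*\Omega_Y\to\Omega_X\to\Omega_f\to0$ shows that $L_f=\Omega_f$.

The usual proofs of \eqref{arr} factor $f$ into a closed immersion and a projection, and treat the immersion by deformation to the normal cone (see \cite{BFM}, \cite{FL}, and \cite{NN} for a recent account). Pink and R\"ossler \cite{PR} showed how to avoid both steps when $f$ is smooth. Their theorem is the case of Theorem~\ref{main} where $f$ is smooth and $\kappa=\mF_p$. They construct a truncated symmetric algebra $\tau(V)$ and show, by a deformation over $\mathbf{P}^1$, that it represents $\theta^p(V)$. They then identify $\tau(\Omega_f)$ with a graded algebra attached to the relative Frobenius morphism of $f$. They conclude by flat base change along $F_Y$, in a calculation that goes back to K\"ock \cite[Prop.~5.5]{Koeck}.

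Our starting point is that $F_*$, unlike $F^*$, commutes with $f_*$ for a trivial reason: $f\circ F_X=F_Y\circ f$. It is thus enough to compare $F^*$ with $F_*$ on one variety at a time, and the comparison reads
\begin{equation}
\label{key}
F^*F_*x=\theta^p(\Omega_Z)\cdot x\qquad\text{for all }x\in K_0(Z).
\end{equation}
We prove \eqref{key} with a single filtration, whose quotients are the monomials obtained by expanding the product that defines $\theta^p$. The relative Frobenius morphism, the base change theorem, the functor $\tau$ and the deformation are then all unnecessary. So is the smoothness of $f$.

Several ingredients come from \cite{PR}: the use of $\psi^p=F^*$, the augmentation ideal of $F^*F_*\CO$, the proof of injectivity by counting ranks, and the inversion of $F_*\CO$. A filtration argument for the multiplicativity of $\tau$ is also sketched there, after Lemma~2.5. We do not claim the identity \eqref{key} itself as new. The canonical filtration of $F^*F_*E$ was introduced for curves by Joshi, Ramanan, Xia and Yu \cite{JRXY}, and Sun \cite[Th.~3.7]{Sun} computed its quotients on projective varieties of any dimension. In that setting \eqref{key} follows from his result and \cite[Prop.~2.6]{PR}. Frobenius direct images and their relation to Riemann-Roch are also studied in notes of Rost \cite{Rost}, and the use of $F_*$ as a covariant counterpart of $\psi^p$ is familiar in local algebra (see \cite{Roberts}). Our contribution is the short proof of \eqref{key} and the direct passage from \eqref{key} to \eqref{arr}. Neither uses any result of the articles just mentioned.

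Section~\ref{operator} contains the proof of \eqref{key}, and Section~\ref{arrproof} that of Theorem~\ref{main}.

\section{The operator $F^*F_*$}
\label{operator}

We begin with a statement about modules over an augmented algebra.

\begin{lemma}
\label{monomials}
Let $Z$ be a quasi-compact scheme of characteristic $p$. Let $A=\CO_Z\oplus I$ be a quasi-coherent commutative $\CO_Z$-algebra, where $I$ is a nilpotent ideal whose local sections satisfy $z^p=0$. Let $M$ be an $A$-module. Suppose that $I/I^2$, $E:=M/IM$ and $M$ are vector bundles on $Z$ of ranks $n$, $r$ and $p^nr$. Then
$$M=\theta^p(I/I^2)\cdot E\qquad\text{in }K_0(Z).$$
\end{lemma}

\begin{proof}
The hypotheses are preserved by flat pullback; for the condition $z^p=0$ this is because the $p$-th power map is additive. By the splitting principle we may therefore assume that there are submodules
$$I=I_1\supset I_2\supset\dots\supset I_{n+1}=I^2$$
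such that each $L_j:=I_j/I_{j+1}$ is a line bundle. For $a\in\mN^n$ put
$$|a|=a_1+\dots+a_n,\qquad I^a=I_1^{a_1}\cdots I_n^{a_n},\qquad
L^a=L_1^{\otimes a_1}\otimes\dots\otimes L_n^{\otimes a_n}.$$
Order $\mN^n$ by comparing the tuples $(|a|,a_n,\dots,a_1)$ lexicographically, and set
$$M_{\geqslant a}=\sum_{b\geqslant a}I^bM,\qquad M_{>a}=\sum_{b>a}I^bM.$$
As $I$ is nilpotent, this is a finite filtration of $M$.

If in the product $I^aM$ we replace one factor $I_j$ by $I_{j+1}$, or $M$ by $IM$, the result lies in $M_{>a}$. Indeed, for $j<n$ the replacement moves one unit from $a_j$ to $a_{j+1}$, while replacing $I_n$ by $I_1^2$ or $M$ by $I_1M$ increases $|a|$. Multiplication therefore induces surjections
$$\mu_a:L^a\otimes E\longrightarrow M_{\geqslant a}/M_{>a}.$$
Each $L_j$ is locally generated by the image of one section $z$ of $I_j$, and $z^p=0$. So $\mu_a=0$, and hence $M_{\geqslant a}=M_{>a}$, unless $a$ lies in $B:=\{0,\dots,p-1\}^n$.

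Working locally, choose a basis of $L^a\otimes E$ for each $a\in B$ and lift its image under $\mu_a$ to $M_{\geqslant a}$. The resulting $p^nr$ sections generate $M$. Since $M$ is locally free of rank $p^nr$, they form a basis. Those with index $>a$ generate $M_{>a}$, so those with index $a$ remain linearly independent modulo $M_{>a}$. Thus $\mu_a$ is an isomorphism for every $a\in B$, and in $K_0(Z)$ we get
\[
M=\sum_{a\in B}L^a\cdot E
=\prod_{j=1}^n\bigl(1+L_j+\dots+L_j^{p-1}\bigr)\cdot E
=\theta^p(I/I^2)\cdot E.\qedhere
\]
\end{proof}

\begin{prop}
\label{FF}
Let $Z$ be a connected smooth variety of dimension $n$, and $E$ a vector bundle of rank $r$ on $Z$. Then $F$ is finite, $F_*E$ is a vector bundle of rank $p^nr$, and $F^*F_*E=\theta^p(\Omega_Z)\cdot E$ in $K_0(Z)$.
\end{prop}

\begin{proof}
Write $\CO=\CO_Z$. The morphism $F$ is finite because $Z$ is of finite type over a perfect field. The completed local ring at a closed point has the form $\kappa'[[t_1,\dots,t_n]]$ with $\kappa'$ perfect. It is free over its subring of $p$-th powers, with basis the monomials whose exponents are all less than $p$. Hence $F_*\CO$ is locally free of rank $p^n$. As $F$ is the identity on points, $F_*E$ is locally isomorphic to $(F_*\CO)^{\oplus r}$.

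Let $\CO^p\subset\CO$ be the subsheaf of $p$-th powers, and consider
$$A:=F^*F_*\CO=\CO\otimes_{\CO^p}\CO,\qquad M:=F^*F_*E=\CO\otimes_{\CO^p}E,$$
with $\CO$ acting through the left factor. Let $I$ be the kernel of the multiplication $A\to\CO$. Then $A=\CO\oplus I$ and $M/IM=E$. Moreover $I/I^2=\Omega_{\CO/\CO^p}=\Omega_Z$, because $\kappa\subset\CO^p$ and every derivation kills $\CO^p$. The ideal $I$ is generated by the sections $1\otimes s-s\otimes 1$, whose $p$-th powers $1\otimes s^p-s^p\otimes1$ vanish. So $z^p=0$ for every local section $z$ of $I$, and $I$, being coherent, is nilpotent. Lemma~\ref{monomials} now gives the formula.
\end{proof}

By additivity, and by treating the connected components separately, we obtain \eqref{key} for every smooth variety $Z$.

{\bf Remark.} Lemma~\ref{monomials} requires no regularity. Let $X\to Y$ be smooth of relative dimension $n$, where $Y$ is any $\mF_p$-scheme and $X$ is quasi-compact. The relative Frobenius morphism $\Phi$ is finite and locally free of degree $p^n$, and the lemma applies as above to $A=M=\Phi^*\Phi_*\CO_X$. This yields $\Phi^*\Phi_*\CO_X=\theta^p(\Omega_{X/Y})$, the identity on which \cite{PR} and its answer to \cite[Question~5.2]{Koeck} rest. We do not need it here. It remains the appropriate tool for singular bases $Y$, which are allowed in the later journal version of \cite{PR} and to which Section~\ref{arrproof} does not apply.

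\section{Proof of the Adams-Riemann-Roch formula}
\label{arrproof}

The next lemma is standard, and is already needed to make sense of \eqref{arr}. We recall the usual argument.

\begin{lemma}
\label{unit}
Let $Z$ be a smooth variety. An element of $K_0(Z)$ whose rank on each component is a power of $p$ is a unit in $K_0(Z)[\frac1p]$.
\end{lemma}

\begin{proof}
We may assume $Z$ connected. It suffices to show that every vector bundle is congruent to its rank modulo the nilradical of $K_0(Z)$. By the splitting principle we need only treat a line bundle $L$. Since $Z$ is quasi-projective, every line bundle has the form $L'\otimes L''^{-1}$ with $L'$ and $L''$ globally generated, so we may suppose that $L$ is generated by $N$ sections. The Koszul complex of the surjection $(L^{-1})^{\oplus N}\to\CO_Z$ is then exact, which gives $(1-L^{-1})^N=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
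We invert $p$ throughout. By Proposition~\ref{FF} and Lemma~\ref{unit}, the class $u:=F_{X*}\CO_X$ is a unit. Put $x:=F_X^*(u^{-1}E)$. The projection formula gives $E=F_{X*}x$, and so \eqref{key} on $X$ gives
\begin{equation}
\label{onX}
\psi^p(E)=F_X^*F_{X*}x=\theta^p(\Omega_X)\cdot x.
\end{equation}
Therefore
\begin{align*}
\psi^p(f_*E)
&=F_Y^*\,f_*\,F_{X*}\,x\\
&=F_Y^*\,F_{Y*}\,f_*\,x
&&\text{since } f\circ F_X=F_Y\circ f,\\
&=\theta^p(\Omega_Y)\cdot f_*x
&&\text{by \eqref{key} on } Y,\\
&=f_*\bigl(\theta^p(f^*\Omega_Y)\cdot x\bigr)
&&\text{by the projection formula,}\\
&=f_*\bigl(\theta^p(f^*\Omega_Y)\cdot\theta^p(\Omega_X)^{-1}\cdot\psi^p(E)\bigr)
&&\text{by \eqref{onX}.}
\end{align*}
As $L_f=\Omega_X-f^*\Omega_Y$, the last expression is the right-hand side of \eqref{arr}.
\end{proof}

\end{document}
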